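\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\MT}{\mathrm{MT}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Homotopy groups of subspace arrangements]
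{Homotopy groups of subspace arrangements: Hodge-theoretic and
arithmetic aspects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
As a Galois module and as a mixed Hodge structure, the cohomology of the
complement of a subspace arrangement is a direct sum of Tate objects and can
be read off from the intersection semilattice. We show that both statements
fail for the homotopy groups of simply connected complements, and we
determine what occurs instead. Up to a Tate twist, the homology of any
arrangement complement relative to a transversal family of subspaces is
isomorphic to such a homotopy group. Conversely, every such homotopy group
embeds in a relative homology group of this kind. It follows that all the
motives of iterated integrals on a punctured line occur, and that every mixed
Tate motive over the integers occurs as a subquotient.
\end{abstract}
\maketitle

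\section{Introduction}

Our subject is the arithmetic information carried by the topology of a
subspace arrangement. We first recall what is known for cohomology, and then
state our results on homotopy.

Let $\Aa$ be a finite family of affine subspaces of an affine space over a
field $k$. Write $M_\Aa$ for the complement of their union and $L_\Aa$ for
the semilattice of their nonempty intersections. For finite $k$, Bj\"orner
and Ekedahl \cite[Theorem 4.9]{BE} proved that the $\ell$-adic cohomology of
$M_\Aa$ is a direct sum of Tate modules $\Q_\ell(-j)$, with multiplicities
determined by $L_\Aa$ and its dimension function. For other fields, and for
the mixed Hodge structure, their method gives the associated graded pieces.
As they point out after their Lemma 4.7, there are then nontrivial extensions
between Tate objects, and one has to ask whether these occur. They announced
that in cohomology none do, and a proof was given by Deligne, Goresky and
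MacPherson \cite{DGM}.

From now on let $k$ be a subfield of $\C$. If all members of $\Aa$ have
codimension at least two, then $M_\Aa$ is simply connected. Its rational
homotopy groups also carry a mixed Hodge structure \cite{Mo,Ha} and, after
tensoring with $\Q_\ell$, an action of $\Gal(\overline k/k)$ \cite{AM}. The
rational homotopy type of $M_\Aa$ is combinatorially determined, by the work
of De Concini and Procesi \cite{DP} and Yuzvinsky \cite{Yu}. One might
therefore expect the homotopy groups to behave as the cohomology does. We
show that they do not, and identify the extensions which appear in them.

Let $U\subseteq\A^n$ be the complement of an arbitrary subspace arrangement
$\BB$, and let $D_1,\dots,D_r$ be proper affine subspaces of $\A^n$. Put
$D=U\cap(D_1\cup\dots\cup D_r)$ and $D_I=\bigcap_{i\in I}D_i$. We call
$(U,D)$ a \emph{linear pair} if the $D_i$ are transversal inside $U$, that
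is, if
$$
D_I\cap U\ne\varnothing\quad\Longrightarrow\quad
\codim D_I=\sum_{i\in I}\codim D_i .
$$
The homology of linear pairs is far from split. The periods of such pairs
include logarithms, Aomoto polylogarithms \cite{BGSV} and iterated integrals
on a punctured line \cite{DG}. In the statements below, isomorphisms and
subquotients respect the mixed Hodge structure and all the $\ell$-adic Galois
actions at once.

\begin{Thm}\label{A}
Let $(U,D)$ be a linear pair in $\A^n$ over $k$, with $r$ subspaces $D_i$.
For every sufficiently large integer $w$ there is a subspace arrangement
$\Aa$ over $k$, with simply connected complement, such that
$$
\pi_{2w-2r-3+j}(M_\Aa)\otimes\Q\;\cong\;H_j(U,D;\Q)(w),
\qquad 0\le j\le 2n .
$$
The semilattice $L_\Aa$ and its dimension function depend only on $n$, $w$
and the dimensions of the intersections of members of $\BB$ and of the $D_i$.
\end{Thm}

Nothing else occurs, so that the question about extensions has an exact
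answer.

\begin{Thm}\label{B}
The subquotients of the Tate twists of the groups $\pi_m(M_\Aa)\otimes\Q$,
where $M_\Aa$ runs through the simply connected arrangement complements over
$k$, form a Tannakian category. It is the category generated by the homology
groups of linear pairs over $k$.
\end{Thm}

With the help of Brown's theorem \cite{Br} we deduce the following.

\begin{Thm}\label{C}
Let $E$ be a mixed Tate motive over $\Z$. Then some Tate twist of the
realisation of $E$ is a subquotient of $\pi_m(M_\Aa)\otimes\Q$, for some $m$
and some arrangement $\Aa$ which is given by equations with integer
coefficients and has simply connected complement.
\end{Thm}

For instance, the extensions belonging to $\zeta(3),\zeta(5),\dots$ all
occur. We also obtain two arrangements over $\Z$ with the same semilattice,
hence with the same zeta function at almost all primes, whose homotopy groups
are distinguished by the action of Frobenius.

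Nonsplit mixed Hodge structures on the homotopy groups of simply connected
varieties were found by Carlson, Clemens and Morgan \cite{CCM}, on $\pi_3$ of
projective manifolds. For arrangements, the closest earlier work known to us
concerns the \emph{fundamental} group of a hyperplane complement, see
Kawahara \cite{Ka} and Deligne and Goncharov \cite{DG}. Corollary \ref{pi1}
shows that the structures found there reappear in the simply connected case.
Raising the codimension of an arrangement in order to move information into
higher homotopy groups is an idea of Cohen, Cohen and Xicot\'encatl
\cite{CCX}, though our way of doing so is different. Computing homotopy
groups from the fibre of a map to a product goes back to Porter \cite{Po},
and is used for coordinate arrangements by Denham and Suciu \cite{DS}. The
new point is that the arrangement can be chosen so that a single homology
group of this fibre is the homology of a prescribed pair.

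Section 2 collects the facts we need about Hodge structures and Galois
actions on homotopy groups. Section 3 contains a local computation on a
punctured affine space. Theorems \ref{A} and \ref{B} are proved in Section 4.
In Section 5 we treat arrangements over $\Z$ and prove Theorem \ref{C}. We do
not prove the analogue of Theorem \ref{C} for all mixed Tate motives over a
number field. That question is discussed at the end.

\section{Preliminaries}

Varieties are defined over $k\subseteq\C$, and topological terms refer to
their complex points. Homology and cohomology have rational coefficients
unless others are indicated.

By a \emph{realisation} we mean a finite-dimensional $\Q$-vector space $V$
with a mixed Hodge structure and, for each prime $\ell$, a continuous action
of $\Gal(\overline k/k)$ on $V\otimes\Q_\ell$. A morphism is a linear map
which respects all these structures. Realisations form a Tannakian category,
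which contains the cohomology of every pair of varieties. A realisation is
\emph{mixed Tate} if it is an iterated extension of objects $\Q(m)$. The
cohomology of an arrangement complement is mixed Tate, as one sees by
removing one subspace at a time and using the Gysin sequence. Hence so is the
cohomology of a linear pair, which is built from that of the $D_I\cap U$.

We use the six operations on complexes of sheaves. Whatever is constructed
from constant sheaves by these operations along algebraic maps exists as a
complex of mixed Hodge modules \cite{S1} and as an $\ell$-adic complex over
$k$. Both are compatible with the corresponding complex in the classical
topology (see \cite[\S6]{BBD} for the $\ell$-adic case), and they induce the
usual structures on the cohomology of a pair \cite{S2}. The natural maps
between such cohomology groups are thus morphisms of realisations, and their
bijectivity may be tested in the classical topology.

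If $M$ is smooth and simply connected, with a base point in $M(k)$, then
$\pi_m(M)\otimes\Q$ is a realisation \cite{Mo,Ha,AM}. We need two standard
facts about these structures. For the first, let $a\ne b$ be points of
$M(k)$, let $P_{a,b}$ be the space of paths from $a$ to $b$, and put
$$
Y_N=\{x_1=a\}\cup\{x_1=x_2\}\cup\dots\cup\{x_{N-1}=x_N\}\cup\{x_N=b\}
\subseteq M^N .
$$
Any $N$ of these $N+1$ conditions are independent, and all of them together
have no solution. So if $M$ is an arrangement complement, then $(M^N,Y_N)$ is
a linear pair.

\begin{Lem}\label{paths}
Let $M$ be smooth and connected.
\begin{enumerate}
\item[(i)] $H_N(M^N,Y_N)\cong\Q[\pi_1(M;a,b)]/J^{N+1}$, where $J$ is the
augmentation ideal.
\item[(ii)] If $M$ is simply connected and $N\ge m$, then $\pi_m(M)\otimes\Q$
is a subobject of $H_{m-1+N}(M^N,Y_N)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Up to a shift by $N$, the cohomology of $(M^N,Y_N)$ is computed by the words
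of length at most $N$ in the reduced bar construction for $P_{a,b}$. Part (i)
is the resulting theorem of Beilinson \cite[Proposition 3.4]{DG}. If $M$ is
simply connected, longer words have degree greater than $N$, so
$H_{m-1+N}(M^N,Y_N)=H_{m-1}(P_{a,b})$. Composition with
$H_0(P_{b,a})=\Q(0)$ identifies this with the homology of the loop space. Its
primitive part is $\pi_m(M)\otimes\Q$, compatibly with all structures
(cf.~\cite{Ha}).
\end{proof}

For the second fact, let $f=(f_1,\dots,f_r)\colon M\to S_1\times\dots\times
S_r$ be a morphism of smooth, simply connected, pointed varieties. Its
homotopy fibre $F$ consists of the tuples $(x,\gamma_1,\dots,\gamma_r)$,
where $\gamma_i$ is a path in $S_i$ from the base point $*_i$ to $f_i(x)$.
Put $Y=\prod_i(S_i\times\A^1)$. Let $W\subset M\times Y$ be the set of points
$(x,(s_i,\tau_i)_i)$ such that, for some $i$, the pair $(s_i,\tau_i)$ equals
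$(*_i,0)$ or $(f_i(x),1)$. The map
$$
\ev\colon F\times[0,1]^r\to M\times Y,\qquad
(x,\gamma,\tau)\mapsto\bigl(x,(\gamma_i(\tau_i),\tau_i)_i\bigr),
$$
sends $F\times\partial[0,1]^r$ into $W$.

\begin{Lem}\label{fibre}
Suppose that $F$ is simply connected. Then $H_m(F)$ and $\pi_m(F)\otimes\Q$
are realisations. The Hurewicz map, the map $\pi_m(F)\otimes\Q\to
\pi_m(M)\otimes\Q$ and the map
$$
\ev^*\colon H^{m+r}(M\times Y,W)\to H^m(F)
$$
are morphisms.
\end{Lem}

\begin{proof}
All three maps are natural in the pointed diagram of the $f_i$. The Galois
group acts on the profinite completion of this diagram, and completion
preserves homotopy fibres of simply connected spaces of finite type
\cite{AM,Fr}. This gives the $\ell$-adic assertions.

The mixed Hodge structures, and their compatibility with the first two maps,
are due to Hain \cite[\S4]{Ha}. The structure on $H^*(F)$ is that of the
Eilenberg--Moore bar construction, that is, of the cosimplicial variety
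$M\times(\prod_iS_i)^\bullet$. This is the diagonal of the $r$-fold
cosimplicial variety $M\times\prod_iS_i^{n_i}$. The Eilenberg--Zilber maps are
integral combinations of structure maps, so they respect the filtrations, and
we may use the $r$-fold object instead. In its normalised complex the terms
with all $n_i\le1$ form a subcomplex. This subcomplex computes
$H^{*+r}(M\times Y,W)$, and its inclusion induces $\ev^*$.
\end{proof}

\section{Paths in a punctured affine space}

Fix integers $c>e\ge1$. Let $S=\A^c\setminus\{0\}$, with a base point
$*\in S(k)$. It has the homotopy type of a sphere of dimension $2c-1$, and
$H^{2c-1}(S)=\Q(-c)$.

Let $\PP$ be the derived direct image on $S$ of the constant sheaf on the
space of paths starting at $*$. The cohomology sheaves of $\PP$ are constant
of rank one in the degrees $0,\,2c-2,\,2(2c-2),\dots$, and they vanish in all
other degrees. Since the path space is contractible, $H^*(S,\PP)$ is
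concentrated in degree $0$.

We approximate $\PP$ by an algebraic object. Let $W\subset S\times
S\times\A^1$ be the union of the two disjoint sections $s\mapsto(s,*,0)$ and
$s\mapsto(s,s,1)$ of the first projection. Let $\iota$ be the inclusion of
the complement of $W$, and put
$$
\LL=R\,\mathrm{pr}_{1*}\,\iota_!\Q\,[1].
$$
Evaluation of paths, as in Section 2, gives a morphism $\LL\to\PP$ in the
classical topology.

\begin{Lem}\label{L}
\leavevmode
\begin{enumerate}
\item[(i)] There is a distinguished triangle
$\Q\to\LL\to\Q(-c)[2-2c]\to\Q[1]$.
\item[(ii)] The morphism $\LL\to\PP$ is an isomorphism on cohomology sheaves
in degrees at most $2c-2$.
\item[(iii)] $H^*(S,\LL)$ is concentrated in degrees $0$ and $4c-3$.
\end{enumerate}
\end{Lem}

\begin{proof}
By definition, $\LL$ is the cone of the map $R\Gamma(S)\otimes\Q_S\to
\Q_S\oplus\Q_S$ given by restriction to the two sections. The second summand
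maps to $\LL$. The cone of this map is the cone of the restriction to the
constant section, which is the reduced cohomology of $S$ shifted by one. This
gives (i).

Part (ii) is clear in degree $0$. In degree $2c-2$ the map on stalks is the
suspension $H^{2c-1}(S)\to H^{2c-2}(\Omega S)$, which is bijective for a
sphere.

For (iii), let $\xi$ generate $H^{2c-1}(S)$. The restriction map
$H^*(S\times S)\to H^*(S)\oplus H^*(S)$ is given by
$$
1\mapsto(1,1),\qquad \xi\otimes1\mapsto(\xi,\xi),\qquad
1\otimes\xi\mapsto(0,\xi),\qquad \xi\otimes\xi\mapsto0 .
$$
Its cokernel lies in degree $0$ and its kernel in degree $4c-2$.
\end{proof}

Relative cohomology enters through the next lemma. Let $p\colon S\to\A^e$ be
the projection to the first $e$ coordinates, and let
$\jmath\colon\A^e\setminus\{0\}\to\A^e$ be the inclusion.

\begin{Lem}\label{N}
Let $\NN$ be the cone of the map $\Q\to Rp_*\LL$. There is a canonical
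morphism
$$
\jmath_!\Q(-c)[2-2c]\to\NN ,
$$
whose cone is supported at the origin and concentrated in degree $4c-3$.
\end{Lem}

\begin{proof}
Over $\A^e\setminus\{0\}$ the map $p$ is a trivial bundle with fibre
$\A^{c-e}$. Hence $\jmath^*\NN=\Q(-c)[2-2c]$ by Lemma \ref{L}(i), and we take
the adjunction morphism $\jmath_!\jmath^*\NN\to\NN$. Its cone is the stalk of
$\NN$ at the origin. The preimage under $p$ of a ball centred at the origin
is homotopy equivalent to $S$, and $\LL$ has constant cohomology sheaves. So
the stalk of $Rp_*\LL$ is $H^*(S,\LL)$, and Lemma \ref{L}(iii) applies.
\end{proof}

In the classical and $\ell$-adic settings $\NN$ is the truncation
$\tau_{>0}Rp_*\LL$. The morphisms above therefore involve no choices, and
they agree in the different theories.

\section{The homotopy groups of subspace arrangements}

Let $(U,D)$ be a linear pair in $X=\A^n$, where $U$ is the complement of
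$\BB$. Write $D_i=g_i^{-1}(0)$ with $g_i\colon X\to\A^{e_i}$ affine and
surjective, and put $e=\sum_ie_i$. Until the end of the proof of Proposition
\ref{main} we assume that
\begin{equation}\label{norm}
(U,D)\text{ is the product of a linear pair with }(\Gm,\{1\}).
\end{equation}
Thus $g_r=u-1$, where $u$ is the last coordinate of $X$, and the other $g_i$
do not involve $u$.

We begin by choosing some dimensions. Let $C=2n+2e+r+3$ and
$$
a_i=r2^{r+1}+2^i,\qquad c_i=(C+1)a_i+1,\qquad 1\le i\le r .
$$
For $\kappa\in\N^r$, say that an integer has \emph{type $\kappa$} if it
differs by at most $C$ from $\sum_i\kappa_i(2c_i-2)$. Let $\one_I$ be the
indicator vector of a subset $I\subseteq\{1,\dots,r\}$, and let
$\one=(1,\dots,1)$.

\begin{Lem}\label{type}
An integer of type $\one$ has no other type.
\end{Lem}

\begin{proof}
Since $2c_i-2=2(C+1)a_i$, it is enough to show that
$\sum\kappa_ia_i=\sum a_i$ forces $\kappa=\one$. Put $R=r2^{r+1}$, so that
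$rR<\sum a_i<(r+1)R$. If $\sum\kappa_i>r$, then $\sum\kappa_ia_i\ge(r+1)R$.
If $\sum\kappa_i<r$, then $\sum\kappa_ia_i\le(r-1)(R+2^r)<rR$. Hence
$\sum\kappa_i=r$ and $\sum\kappa_i2^i=\sum2^i$. A sum of $r$ powers of two
has $r$ nonzero binary digits only if the powers are distinct, so
$\kappa=\one$.
\end{proof}

Now fix any integer $d\ge2\sum_ic_i+n$. Consider the affine space
$$
X\times\A^{c_1}\times\dots\times\A^{c_r}\times\A^{d-e},
$$
with coordinates $(x,s_1,\dots,s_r,y)$. Let $p_i(s_i)$ denote the first $e_i$
coordinates of $s_i$. The arrangement $\Aa$ consists of the subspaces
\begin{equation}\label{arr}
\begin{aligned}
&\{s_i=0\},&&1\le i\le r,\\
&\widetilde K=\{x\in K,\ y=0,\ p_i(s_i)=g_i(x)\text{ for all }i\},
&&K\in\BB .
\end{aligned}
\end{equation}
They all have codimension at least two, so $M=M_\Aa$ is simply connected.

\begin{Prop}\label{main}
Let $v=d+\sum_ic_i$. Under the assumption \eqref{norm} we have, for
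$0\le j\le2n$,
$$
\pi_{2v-2r+j}(M)\otimes\Q\;\cong\;H_j(U,D)(v).
$$
\end{Prop}

\begin{proof}
Put $h=\sum_i(2c_i-2)$ and $m=2d+h+j=2v-2r+j$. Then
\begin{equation}\label{range}
4\textstyle\sum_ic_i\le m\le4d ,
\end{equation}
and the integers $h+j$ and $h+j+1$ have type $\one$.

Let $S_i=\A^{c_i}\setminus\{0\}$, $S=\prod_iS_i$ and $M_0=X\times
S\times\A^{d-e}$. The equations $y=0$ and $p_i(s_i)=g_i(x)$ define a smooth
closed subvariety $T\subset M_0$ of codimension $d$. Let $q\colon T\to X$ be
the projection, and put $T_U=q^{-1}(U)$ and $Z=T\setminus T_U$. Then
$M=M_0\setminus Z$.

Choose a base point in $M(k)$ and use its image as the base point of $S$. Let
$\LL_i$, $\PP_i$, $\NN_i$ be the objects of Section 3 for $(c_i,e_i)$. We now
write $\LL$ and $\PP$ for the external products of the $\LL_i$ and of the
$\PP_i$, and also for their pullbacks to any space over $S$.

\smallskip
\emph{Step 1: From homotopy to homology.}
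Let $F$ be the homotopy fibre of $M\to S$. The projection $M_0\to S$ is a
homotopy equivalence, and $Z$ is a finite union of submanifolds of real
codimension at least $2d+2$. By general position $F$ is $2d$-connected. As
$m\le4d$, the rational Hurewicz theorem gives $\pi_m(F)\otimes\Q\cong
H_m(F)$. The rational homotopy of $S$ lies in the degrees $2c_i-1<m$. By
Lemma \ref{fibre} we get an isomorphism of realisations
\begin{equation}\label{s1}
(\pi_m(M)\otimes\Q)^\vee\cong H^m(F).
\end{equation}

\smallskip
\emph{Step 2: An estimate of degrees.}
We claim that if $V$ is $X$ or $U$, then each degree in which
$H^*(q^{-1}V)$ is nonzero differs by at most $C-3$ from
$\sum_{i\in I}(2c_i-2)$ for some $I$.

Write $s_i=(p_i(s_i),z_i)$ with $z_i\in\A^{c_i-e_i}$. Then $q^{-1}V$ is the
set of $(x,z_1,\dots,z_r)$ with $x\in V$ and $(g_i(x),z_i)\ne0$ for all $i$.
Stratify it according to the set $J=\{i\mid z_i=0\}$. The stratum belonging
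to $J$ is
$$
\Bigl(V\setminus\bigcup_{i\in J}D_i\Bigr)\times
\prod_{i\notin J}\bigl(\A^{c_i-e_i}\setminus\{0\}\bigr).
$$
It is smooth of codimension $\sum_{i\in J}(c_i-e_i)$. By the Gysin sequences
it contributes only to degrees of the form
$$
\sum_{i\in J}2(c_i-e_i)+\sum_{i\in J'}\bigl(2(c_i-e_i)-1\bigr)+t,
\qquad J\cap J'=\varnothing,\quad 0\le t\le2n .
$$
The claim follows, with $I=J\cup J'$. In particular, by the sequence of the
pair $(T,T_U)$, every degree in which $H^*_Z(T)$ is nonzero has type $\one_I$
for some $I$.

\smallskip
\emph{Step 3: Replacing $\PP$ by $\LL$.}
We have $H^m(F)=H^m(M,\PP)$. In the notation of Lemma \ref{fibre}, the
K\"unneth formula gives $H^{m+r}(M\times Y,W)=H^m(M,\LL)$, and $\ev^*$ is
induced by $\LL\to\PP$.

Let $\GG$ be $\LL$ or $\PP$. By Lemma \ref{L}(iii) and \eqref{range},
$H^*(M_0,\GG)$ vanishes in degrees $m$ and $m+1$. Since $\GG$ has constant
cohomology sheaves, the Thom isomorphism for $T\subset M_0$ applies to it.
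Hence
\begin{equation}\label{thom}
H^m(M,\GG)\cong H^{m+1}_Z(M_0,\GG)\cong H^{h+j+1}_Z(T,\GG)(-d).
\end{equation}
By Lemma \ref{L}(ii), the cone of $\LL\to\PP$ has constant cohomology
sheaves, placed in degrees $\sum_i\kappa_i(2c_i-2)$ with some
$\kappa_i\ge2$. By Step 2, its cohomology on $T$ with supports in $Z$ lies in
degrees of type $\kappa+\one_I\ne\one$. By Lemma \ref{type} this cohomology
vanishes in degrees $h+j$ and $h+j+1$. So $\ev^*$ is bijective in degree $m$.
Lemma \ref{fibre} and \eqref{thom} now give an isomorphism of realisations
\begin{equation}\label{s3}
H^m(F)\cong H^{h+j+1}_Z(T,\LL)(-d).
\end{equation}

\smallskip
\emph{Step 4: Passing to $T_U$.}
By \eqref{norm} we have $T=T'\times S_r$, where $T'$ is built in the same way
as $T$ from $g_1,\dots,g_{r-1}$ and the first $n-1$ coordinates. Therefore
$$
H^*(T,\LL)=H^*(T',\LL_1\boxtimes\dots\boxtimes\LL_{r-1})\otimes
H^*(S_r,\LL_r).
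$$
Apply Step 2 to $T'$, and use parts (i) and (iii) of Lemma \ref{L}. Every
degree occurring in this product then has a type $\kappa$ with
$\kappa_r\in\{0,2\}$. So $H^*(T,\LL)$ vanishes in degrees $h+j$ and $h+j+1$,
and
\begin{equation}\label{s4}
H^{h+j+1}_Z(T,\LL)\cong H^{h+j}(T_U,\LL).
\end{equation}

\smallskip
\emph{Step 5: Pushing forward to $U$.}
The variety $T_U$ is the fibre product of $U$ and $S$ over
$\prod_i\A^{e_i}$. We claim that the base change morphism
$$
\bigotimes_ig_i^*Rp_{i*}\LL_i\longrightarrow Rq_*\LL
$$
is an isomorphism on $U$. Let $x\in U$ and $I=\{i\mid g_i(x)=0\}$. By
transversality, the components of the $g_i$ with $i\in I$ are part of a
system of affine coordinates centred at $x$. Let $V$ be a small product of
balls in these coordinates. Then $q^{-1}V\to\prod_{i\in I}S_i$ is a homotopy
equivalence, while for $i\notin I$ the image of $q^{-1}V$ in $S_i$ lies in a
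contractible set. So both stalks at $x$ are identified with
$$
\bigotimes_{i\in I}H^*(S_i,\LL_i)\otimes
\bigotimes_{i\notin I}H^*\bigl(p_i^{-1}(g_i(x)),\LL_i\bigr),
$$
and the claim follows.

Lemma \ref{N} provides morphisms
\begin{equation}\label{zig}
\bigotimes_ig_i^*Rp_{i*}\LL_i\longrightarrow\bigotimes_ig_i^*\NN_i
\longleftarrow\bigotimes_ig_i^*\,\jmath_{i!}\Q(-c_i)[2-2c_i].
\end{equation}
By the same lemma, $Rp_{i*}\LL_i$ has three nonzero cohomology sheaves, in
the degrees $0$, $2c_i-2$ and $2(2c_i-2)+1$. The cones of the two maps in
\eqref{zig} are iterated extensions of tensor products of pullbacks of these
sheaves, in which at least one factor is not the middle one. Each such
product is a single constructible sheaf, and it is placed within distance $r$
of the degree $\sum_i\kappa_i(2c_i-2)$ for some $\kappa\ne\one$. The
cohomology of a constructible sheaf on $U$ lies in degrees $0,\dots,2n$. Thus
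the cohomology of the two cones lies in degrees of types other than $\one$.
Since $h+j-1$ and $h+j$ have type $\one$, both maps induce isomorphisms on
$H^{h+j}$.

Finally, $\bigotimes_ig_i^*\jmath_{i!}\Q$ is the constant sheaf on
$U\setminus D$ extended by zero, so its cohomology is $H^*(U,D)$. Hence
\begin{equation}\label{s5}
H^{h+j}(T_U,\LL)\cong H^j(U,D)\bigl(-\textstyle\sum_ic_i\bigr).
\end{equation}
The proposition follows by combining \eqref{s1}, \eqref{s3}, \eqref{s4} and
\eqref{s5} and taking duals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Given any linear pair $(U,D)$, form its product $(U',D')$ with
$(\Gm,\{1\})$. This is a linear pair with $r+1$ subspaces, and
$H_{j+1}(U',D')=H_j(U,D)(1)$. Apply Proposition \ref{main} to it, and put
$w=v+1$. The degree of the homotopy group is then
$$
2v-2(r+1)+(j+1)=2w-2r-3+j .
$$
As $d$ can be any large integer, so can $w$.

It remains to describe the intersections of the subspaces \eqref{arr}. Those
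involving only the subspaces $\{s_i=0\}$ are transversal. The intersection of
$\widetilde K_1,\dots,\widetilde K_t$, $t\ge1$, with the subspaces
$\{s_i=0\}$, $i\in I$, is isomorphic to
$$
(K_1\cap\dots\cap K_t\cap D_I)\times\prod_{i\notin I}\A^{c_i-e_i}.
$$
The dimensions of all intersections determine the semilattice, so the last
assertion follows.
\end{proof}

\begin{example}
Let $U$ be a point and $r=0$. Then $\Aa$ consists of two disjoint subspaces,
of codimensions $c_1$ and $d+1$, and $w=c_1+d+1$. The group
$\pi_{2w-3}(M_\Aa)\otimes\Q\cong\Q(w)$ is spanned by the Whitehead product of
the two linking spheres.
\end{example}

\begin{example}
Let $U=\Gm$ and $D=\{1,\lambda\}$, where $\lambda\in k\setminus\{0,1\}$. Then
$H_1(U,D)$ is the Kummer extension of $\Q(0)$ by $\Q(1)$ with class
$\lambda$. We obtain a family of arrangements $\Aa_\lambda$, with constant
semilattice and dimension function, and exact sequences
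\begin{equation}\label{kummer}
0\to\Q(w+1)\to\pi_{2w-6}(M_{\Aa_\lambda})\otimes\Q\to\Q(w)\to0 .
\end{equation}
As a sequence of mixed Hodge structures, \eqref{kummer} splits only if
$\lambda$ is a root of unity. Its middle term determines the line spanned by
$\lambda$ in $\C^*\otimes\Q$. Thus over $\C$ a single semilattice gives rise
to uncountably many different mixed Hodge structures.
\end{example}

Theorem \ref{A} and Lemma \ref{paths}(i) give at once the following.

\begin{Cor}\label{pi1}
Let $U$ be the complement of a hyperplane arrangement over $k$, let $a\ne b$
be points of $U(k)$, and let $N\ge1$. Then every sufficiently high Tate twist
of $\Q[\pi_1(U;a,b)]/J^{N+1}$ is isomorphic to a rational homotopy group of a
simply connected arrangement complement over $k$. \qed
\end{Cor}

When $U$ is a punctured line, these are the realisations whose periods are
the iterated integrals from $a$ to $b$ of the forms $dx/(x-\alpha)$, that is,
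the multiple polylogarithms.

\begin{proof}[Proof of Theorem \ref{B}]
Let $\mathcal H$ be the class of subquotients in the statement. By Theorem
\ref{A} and Lemma \ref{paths}(ii), it is also the class of subquotients of
the objects $H_j(U,D)(t)$, with $(U,D)$ a linear pair and $t\in\Z$. Since
$\Q(1)=H_1(\Gm)$, these lie in the Tannakian category generated by linear
pairs. It remains to show that $\mathcal H$ is closed under tensor products,
duals and direct sums.

A product of linear pairs is a linear pair, so the K\"unneth formula takes
care of tensor products. An object $E\in\mathcal H$ of dimension $s\ge1$ is
mixed Tate. Hence $\bigwedge^sE$ is a Tate object, and $E^\vee$ is a Tate
twist of $\bigwedge^{s-1}E$, which lies in $\mathcal H$.

For direct sums, let $E_\nu$ be a subquotient of
$H_{j_\nu}(U_\nu,D_\nu)(t_\nu)$, where the pair has $r_\nu$ subspaces and
$\nu=1,2$. Put $\delta_\nu=2t_\nu+j_\nu-2r_\nu$. The object $H_j(U,D)(t)$ is
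a direct summand of $H_{j+1}(U\times\Gm,D\times\Gm)(t-1)$. So we may lower
either $\delta_\nu$ by one as often as we like, and we can assume that
$\delta_1=\delta_2=\delta$. For large $t$, apply Theorem \ref{A} with
$w=t+t_\nu$. It shows that $E_\nu(t)$ is a subquotient of
$\pi_m(M_\nu)\otimes\Q$ for some simply connected arrangement complement
$M_\nu$, with the same $m=2t+\delta-3$ for both $\nu$. Then
$(E_1\oplus E_2)(t)$ is a subquotient of $\pi_m(M_1\times M_2)\otimes\Q$, and
$M_1\times M_2$ is again an arrangement complement.
\end{proof}

\section{Arrangements over the integers}

We now take $k=\Q$, so that after clearing denominators all arrangements are
given by equations with integer coefficients. Let $\MT(\Z)\subset\MT(\Q)$ be
the categories of mixed Tate motives over $\Z$ and over $\Q$, and let
$U=\A^1\setminus\{0,1\}$. We use the following facts.

Deligne and Goncharov \cite[\S\S1, 4]{DG} show that the prounipotent path
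spaces $\Pi(x,y)$ of $U$, for rational or rational tangential base points,
are defined in $\MT(\Q)$. Their realisations are those of Lemma
\ref{paths}(i) when $x\ne y$ are rational points. Composition of paths and
local monodromy are morphisms. Let $0$ and $1$ denote the standard tangential
base points. Then $\Pi(0,1)$ is defined in $\MT(\Z)$. In this category there
are no nontrivial extensions of $\Q(0)$ by $\Q(1)$. Brown
\cite[Theorem 1.1]{Br} proves that $\Pi(0,1)$ generates $\MT(\Z)$ as a
Tannakian category.

\begin{proof}[Proof of Theorem \ref{C}]
Choose distinct points $a,b\in U(\Q)$. By Corollary \ref{pi1} and Theorem
\ref{B}, it is enough to show that the Tannakian subcategory of $\MT(\Q)$
generated by $\Q(1)$ and $\Pi(a,b)$ contains $\MT(\Z)$. Let $H$ be the
subgroup of the Tannaka group of $\MT(\Q)$ which acts trivially on $\Q(1)$
and on $\Pi(a,b)$. It is prounipotent. By Brown's theorem, we need only show
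that each $g\in H(\Q)$ acts trivially on $\Pi(0,1)$.

Since $g$ fixes $\Pi(a,b)$ pointwise, it fixes $\Pi(a,a)$ pointwise. For
$\nu=0,1$ choose a path $\rho_\nu$ from $a$ to $\nu$, and write
$g(\rho_\nu)=\rho_\nu\eta_\nu$ with $\eta_\nu\in\Pi(\nu,\nu)$. Let
$\gamma_\nu\in\Pi(\nu,\nu)$ be the local monodromy. The element $g$ fixes
both $\gamma_\nu$ and $\rho_\nu\gamma_\nu\rho_\nu^{-1}$, so $\eta_\nu$
commutes with $\gamma_\nu$. Now $\gamma_\nu$ is one of two free generators of
a free prounipotent group. Hence $\eta_\nu=\gamma_\nu^{t_\nu}$ for some
$t_\nu\in\Q$. For the path $\rho=\rho_0^{-1}\rho_1$ from $0$ to $1$ we get
$$
g(\rho)=\gamma_0^{-t_0}\,\rho\,\gamma_1^{t_1}.
$$
The abelianisation of the torsor $\Pi(0,1)$ corresponds to an extension of
$\Q(0)$ by $H_1(U)=\Q(1)^2$ in $\MT(\Z)$. This extension splits, so $g$ acts
trivially on it. Since $\gamma_0$ and $\gamma_1$ form a basis of $H_1(U)$, we
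conclude that $t_0=t_1=0$. Thus $g$ fixes $\rho_0$ and $\rho_1$, and
therefore all of $\Pi(0,1)=\rho_0^{-1}\,\Pi(a,a)\,\rho_1$.
\end{proof}

We end by returning to the Frobenius map. With $\Q_\ell$-coefficients it
cannot detect extensions between different Tate objects, since their
eigenvalues differ. With integer coefficients it can. Let $\Aa_2$ and $\Aa_3$
be the arrangements in \eqref{kummer} for $\lambda=2$ and $\lambda=3$, and
put $m=2w-6$. For all but finitely many primes $p$, their reductions modulo
$p$ have the same semilattice and dimension function. By \cite{BE} they then
have the same zeta function and the same Frobenius action on
$\Q_\ell$-cohomology.

\begin{Prop}
For every sufficiently large prime $\ell$ there is a set of primes $p$ of
positive density such that a Frobenius element at $p$ acts trivially on
$\pi_m(M_{\Aa_2})\otimes\F_\ell$ and nontrivially on
$\pi_m(M_{\Aa_3})\otimes\F_\ell$.
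\end{Prop}

\begin{proof}
The homotopy groups are finitely generated. The isomorphism of Theorem
\ref{A} is a single $\Q$-linear map, which is Galois equivariant for every
$\ell$. Hence for large $\ell$, and $\lambda=2,3$, it induces an isomorphism
of Galois modules
$$
\pi_m(M_{\Aa_\lambda})\otimes\F_\ell\cong
H_1(\Gm,\{1,\lambda\};\F_\ell)(w).
$$
If $p\equiv1\pmod\ell$, a Frobenius element at $p$ acts on the right hand
side by a unipotent matrix. The off-diagonal entry is the value of the Kummer
cocycle of $\lambda$, and it vanishes exactly when $\lambda$ is an $\ell$-th
power modulo $p$. Now apply Chebotarev's theorem to
$\Q(\mu_\ell,2^{1/\ell},3^{1/\ell})$. It gives a set of such primes $p$, of
positive density, modulo which $2$ is an $\ell$-th power and $3$ is not.
\end{proof}

\begin{remark}
Goncharov \cite{Go} conjectured that the mixed Tate motives over any number
field $k$ are generated by the motives of iterated integrals on punctured
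lines over $k$. Granting this, the argument above would show that the
category in Theorem \ref{B} contains the realisations of \emph{all} mixed
Tate motives over $k$. We understand that a proof of the conjecture has been
announced by Kupers, Rudenko and Sierra. We have not checked this, and
nothing in the present paper depends on it.
\end{remark}

\end{document}
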